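# Finite cohesiveness implies $\Sigma^0_1$ induction: a proof by adding one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun proved that the finite cohesiveness principle implies $\Sigma^0_1$ induction over $\mathsf{RCA}_0^*$, using the Chong–Mourad coding lemma. We give a short proof from the axioms whose only combinatorial ingredient is the rule for adding $1$ in binary. It uses no coding lemma, no collection and no cardinalities. It also shows that the exponentiation axiom can be dropped from the base theory.

## 1. The theorem and previous work

The theory $\mathsf{RCA}_0^*$ of Simpson and Smith [5] consists of the basic axioms of arithmetic, induction for bounded formulas with set parameters, $\Delta^0_1$ comprehension, and the axiom $\exp$ that $2^x$ always exists. It proves the collection scheme $\mathrm{B}\Sigma^0_1$, which is sometimes listed as an axiom. We will not use that scheme.

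A set $H$ is *cohesive* for a sequence of sets $(R_k)_{k<\ell}$ if $H$ is unbounded and, for each $k<\ell$, either all sufficiently large elements of $H$ lie in $R_k$ or all sufficiently large elements of $H$ lie outside $R_k$. The principle $\mathsf{finCOH}$ says that for every $\ell\in\mathbb N$, every such sequence has a cohesive set.

**Theorem (Sun [7]).** $\mathsf{RCA}_0^*+\mathsf{finCOH}\vdash \mathrm{I}\Sigma^0_1$.

This answered a question of Fiori-Carones, Kołodziejczyk and Kowalik [2]. Sun's proof starts with a proper $\Sigma^0_1$ cut $I$ and proceeds as follows.

1. A lemma supplies a cofinal map from $I$ into the model. The coded subsets of $I$ are transferred along it to form an instance of $\mathsf{finCOH}$.
2. A cohesive set is transferred back to some $X\subseteq I$, and both $X$ and $I\setminus X$ are shown to be $\Sigma^0_1$.
3. The Chong–Mourad coding lemma [1], which rests on collection, gives a number coding $X$.
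4. By counting its elements modulo $2$, the set $X$ is split into two coded cofinal parts. These are transferred to the model to contradict cohesiveness.

This is the only earlier proof I know. Kołodziejczyk and Sun [4, Remark 3.5] later reduced the length of the sequences needed, by combining Sun's argument with a probabilistic one.

**What is new.** We keep Sun's instance, up to notation, and replace the argument that it has no cohesive set. We never construct a member of the sequence that splits the cohesive set. Instead we use the cohesive set to define a bounded set that contains $0$ and is closed under successor. Section 2 is the complete proof. Section 3 uses it to remove $\exp$ from the hypotheses.

Two ideas have precedents. That cohesiveness forces runs of equal digits is used in the proof of [4, Theorem 3.1]; we need only runs of length two. Using positional notation to contradict $\Delta_1$ induction is in the spirit of Slaman [6]. No result of either paper is used.

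## 2. The proof

We write a number $k<2^b$ in binary as $k_0k_1\dots k_{b-1}$, with the **most significant digit first** and leading zeros allowed. If $k$ has a digit $0$, then $k+1<2^b$, and adding $1$ changes the last $0$ to $1$ and all later digits to $0$:

$$k=\sigma\,0\,1\cdots1,\qquad k+1=\sigma\,1\,0\cdots0 .$$

We argue in $\mathsf{RCA}_0^*+\mathsf{finCOH}$.

**Step 1: a failure of induction.** Let $\varphi(i)$ be $\exists w\,\theta(i,w)$, where $\theta$ is bounded and may have parameters. Suppose that $\varphi$ holds at $0$, is preserved by successor, and fails at $b$.

Let $m(x)$ be the least $i\le b$ that has no witness $w<x$. Either $m(x)=0$ or $m(x)-1$ has a witness, so $\varphi(m(x))$ holds. Hence $m(x)<b$, and $m(y)\ne m(x)$ once $y$ exceeds a witness for $m(x)$. Thus

$$m\colon\mathbb N\to[0,b)\ \text{ is nondecreasing and has no greatest value.}\tag{$*$}$$

**Step 2: the first repetition.** By $\Delta^0_1$ comprehension, form the sequence

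$$R_k=\{x : k_{m(x)}=1\}\qquad(k<2^b),$$

and let $H$ be cohesive for it. We may assume that $m$ is strictly increasing on $H$, by keeping only the least element of $H$ with each value of $m$. What remains is unbounded: for any $t$, the least $x\in H$ with $m(x)>m(t)$ is kept and exceeds $t$.

For $k<2^b$, consider the binary word

$$W_k=(k_{m(x)})_{x\in H}.$$

It has no last letter, and by cohesiveness it is eventually constant. So it contains a *repetition*, that is, two equal consecutive letters. The statement "a repetition of $W_k$ ends at $y$" is bounded, since it concerns only elements of $H$ up to $y$. Hence there is a first repetition, and the statement $F(k,y)$ that the first repetition ends at $y$ is also bounded. Put

$$C=\{k<2^b:\ \text{the first repetition in }W_k\text{ is }00\}.$$

This set exists by $\Delta^0_1$ comprehension, because for $k<2^b$ its defining condition is equivalent to each of

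$$\exists y\,\bigl(F(k,y)\wedge y\notin R_k\bigr)\qquad\text{and}\qquad\forall y\,\bigl(F(k,y)\to y\notin R_k\bigr).$$

**Step 3: adding one.** Clearly $0\in C$. Suppose $k\in C$, and let the first repetition of $W_k$ end at $y$. Then $k_{m(y)}=0$, so $k+1<2^b$ and the last $0$ of $k$ is at a position $p\ge m(y)$.

- If $p>m(y)$, then $W_{k+1}$ agrees with $W_k$ up to and including $y$. So $k+1\in C$.

- If $p=m(y)$, then, with the letter at $y$ underlined,
  $$W_k=u\,0\,\underline0\,1\,1\,1\cdots,\qquad W_{k+1}=u\,0\,\underline1\,0\,0\,0\cdots .$$
  The word $u0$ has no repetition, so neither does $u010$. The first repetition in $W_{k+1}$ is therefore $00$, and again $k+1\in C$.

By induction on the atomic formula $k\in C$, every number belongs to $C$. But $2^b\notin C$, a contradiction. $\blacksquare$

**Remark.** The proof applies $\mathsf{finCOH}$ once, to $2^b$ sets, where $b$ is any point at which induction fails. This is the same bound as in Sun's proof, so the argument can also replace his in [4, Remark 3.5].

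## 3. Exponentiation is not needed

This section is not required for the theorem. Let $\mathsf T$ consist of the basic axioms, induction for bounded formulas with set parameters, and $\Delta^0_1$ comprehension, in the language with $+$ and $\cdot$. Neither $\exp$ nor collection is an axiom of $\mathsf T$.

**Corollary.** $\mathsf T+\mathsf{finCOH}\vdash\mathrm I\Sigma^0_1$.

*Proof.* We use the standard fact that $y=2^x$ has a bounded definition for which $\mathrm I\Delta_0$ proves that the domain is an initial segment and that the usual laws hold on it [3, Section V.3].

Suppose $2^b$ exists. The digits $k_i=\lfloor k/2^{b-1-i}\rfloor \bmod 2$ of a number $k<2^b$ then have a bounded definition, and the rule for adding $1$ holds. Indeed, if the last $0$ of $k$ is at position $p$ and $q=2^{b-1-p}$, bounded induction along the trailing $1$s gives $k=2qn+(q-1)$ for some $n<2^p$. Hence $k+1=2qn+q$.

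Steps 2 and 3 use nothing else about exponentiation, and nothing about $m$ except $(*)$. So $\mathsf T+\mathsf{finCOH}$ proves that no function satisfies $(*)$ when $2^b$ exists.

Now suppose that $2^a$ does not exist for some $a$. For $z\ge1$, let $\log z$ be the largest $n$ with $2^n\le z$. Then $\log z<a$ for every $z\ge 1$. Put

$$m(x)=\log\log(x+2),\qquad b=1+\log a .$$

The number $2^b=2\cdot2^{\log a}$ exists, and $m$ is nondecreasing with values below $b$. It has no greatest value, because $\log\log (z^2)\ge1+\log\log z$ for $z\ge2$. So $(*)$ holds, which is impossible.

Therefore $\exp$ holds, and the theorem applies. $\blacksquare$

## References

[1] C. T. Chong and K. J. Mourad, *The degree of a $\Sigma_n$ cut*, Ann. Pure Appl. Logic 48 (1990), 227–235.

[2] M. Fiori-Carones, L. A. Kołodziejczyk and K. W. Kowalik, *Weaker cousins of Ramsey's theorem over a weak base theory*, Ann. Pure Appl. Logic 172 (2021); arXiv:2105.11190.

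[3] P. Hájek and P. Pudlák, *Metamathematics of First-Order Arithmetic*, Springer, 1993.

[4] L. A. Kołodziejczyk and M. Sun, *The cohesive and stable Ramsey theorems and proof size over a weak base theory*, arXiv:2604.01808 (2026).

[5] S. G. Simpson and R. L. Smith, *Factorization of polynomials and $\Sigma^0_1$ induction*, Ann. Pure Appl. Logic 31 (1986), 289–306.

[6] T. A. Slaman, *$\Sigma_n$-bounding and $\Delta_n$-induction*, Proc. Amer. Math. Soc. 132 (2004), 2449–2456.

[7] M. Sun, *The finite cohesiveness principle*, arXiv:2503.18383 (2025).
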